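# Globally convergent series solutions to the TOV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct series solutions to the Tolman–Oppenheimer–Volkoff equations that converge from the center to the surface of a star. They apply at every central pressure and to every equation of state whose energy density is a nondecreasing function of the pressure. No smoothness is needed, so a single series covers phase transitions and polytropic surfaces. The terms are computed by quadratures, and consecutive partial sums bound the pressure, radius and mass from both sides. We prove that the relative error in radius and mass at order $n\ge C(1+\ln\kappa)$ is at most $[C(1+\ln\kappa)/n]^n$, where $\kappa$ is a central-to-mean density ratio and $C$ is an absolute constant. This is optimal up to the value of $C$. We also find the exact asymptotic rate: $(n!\times\text{error})^{1/n}\to\ln(1+z_c)$, where $z_c$ is the central redshift. For analytic equations of state, the partial sums reproduce the known power series about the center. Finally, for a nonzero central speed of sound, we obtain a second series of two-sided bounds with error at most $(C'/n)^{2n}$.

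## I. Introduction

Measurements of the masses and radii of neutron stars constrain matter at densities that cannot be produced on Earth. For a nonrotating star, the link between these observables and the equation of state (EoS) is the Tolman–Oppenheimer–Volkoff (TOV) system. Closed-form solutions are rare, and realistic equations of state are not smooth. They are assembled from several branches, may contain first-order phase transitions, and usually have a branch point at the surface.

Power series are the traditional analytic tool. In Ref. [1], they were derived for linear and polytropic equations of state. In Ref. [2], Euler–Abel and Padé transformations were applied to relativistic polytropes. The most general treatment is that of Luz [3], who gave a recursion for the Taylor coefficients for any analytic EoS and proved that analytic solutions are even in the radius. That work also derives Padé estimates of the radius and mass, and handles piecewise equations of state by expanding again at each junction. The Taylor series, however, can diverge inside the star. This occurs in examples of Ref. [3], and already for Newtonian polytropes of index above about $1.91$ [4]. The Padé estimates of Ref. [3] were tested numerically, but they come with no convergence theorem or error bound.

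Successive approximations have mainly been used to prove existence. Refs. [5,6] treat regular equations of state. Schaudt [7] treated a class of non-Lipschitz ones in Newtonian gravity, and Pfister [8] gave a fixed-point construction in general relativity for piecewise Lipschitz ones. In Ref. [9], solutions were built for prescribed discontinuous density profiles. In Refs. [10,11], explicit pressure bounds were obtained from differential inequalities. That an order-reversing iteration gives alternating bounds is a classical idea, used for instance by Weyl in boundary-layer theory [12].

In this article, we use that idea to obtain a series that converges on the whole star for every monotone EoS, and we determine how fast it converges. To our knowledge, the uniform error bound, the exact rate and the accelerated series below are new. Section II rewrites the TOV equations as an order-reversing integral equation. Section III constructs the series and states the main results. Section IV applies them to particular equations of state, and Section V concludes. The convergence proofs are in Appendices A–C.

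We use units with $8\pi G=c=1$ and set the cosmological constant to zero.

## II. Reformulation of the TOV equations

### A. Equivalent integral equation

Write the line element as
$$ds^2=-N_c^2e^{2\nu}dt^2+Z^{-1}dr^2+r^2d\Omega^2,\qquad \nu(0)=0 .$$
For a fluid with energy density $\mu$ and pressure $p$, let
$$w=\frac1{r^3}\int_0^r\mu s^2ds,\qquad Z=1-r^2w,\qquad q=w+p .$$
The mass inside radius $r$ is $r^3w/2$, and $q$ is the product $\mathcal A\phi$ of Ref. [3]. The TOV equations are
$$p'=-(\mu+p)\nu',\qquad \nu'=\frac{rq}{2Z}. \tag{1}$$
We require $p$ to be locally Lipschitz, $Z>0$, and Eq. (1) to hold almost everywhere.

Fix a central pressure $p_c>0$. We call an EoS $\mu=\hat\mu(p)$ *admissible* if $\hat\mu$ is positive, bounded and nondecreasing on $(0,p_c)$. Any number of jumps is allowed. We put $\mu_c=\hat\mu(p_c^-)$.

Following Lindblom [13], we parametrize the EoS by the enthalpy. Let $h_c=\int_0^{p_c}dp/(\hat\mu+p)\in(0,\infty]$. For $0<y<h_c$, define $P$ and $E$ by
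$$y=\int_{P(y)}^{p_c}\frac{dp}{\hat\mu(p)+p},\qquad E(y)=\hat\mu(P(y)).$$
Set $(E,P)=(\mu_c,p_c)$ for $y\le0$, and $E=P=0$ for $y\ge h_c$, including $y=\infty$. Both functions are nonincreasing. Moreover, $P$ is Lipschitz and
$$dP/dy=-(E+P)\quad\text{for almost every }y>0. \tag{2}$$
The first equation in (1) then integrates to $p=P(\nu)$ and $\mu=E(\nu)$.

For a nondecreasing function $f:[0,\infty)\to[0,\infty]$, define
$$w[f](r)=\int_0^1E(f(r\xi))\,\xi^2d\xi,\qquad q[f]=w[f]+P(f),\qquad Z[f]=1-r^2w[f],$$
and
$$(Tf)(r)=\int_0^r\frac{s\,q[f](s)}{2Z[f](s)}\,ds . \tag{3}$$
The integrand is taken to be $+\infty$ where $Z[f]\le0$. The TOV equations, continued by the Schwarzschild exterior, are equivalent to $\nu=T\nu$ with $\nu$ finite and $Z>0$. The radius and mass of the star are
$$R=\sup\{r:\nu(r)<h_c\},\qquad M=\frac12\int_0^\infty E(\nu)\,r^2dr .$$

Two properties follow directly from the definitions. First, $w[f]$ and $q[f]$ are nonincreasing in $r$. Second, $T$ reverses order. If $f\le g$, then $q[f]\ge q[g]$ and $Z[f]\le Z[g]$, so the integrand of $Tf$ is at least that of $Tg$.

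### B. Existence and a priori bounds

The bounds below are Buchdahl's [14]. We include the proof because the EoS need not be continuous.

**Proposition 1.** *For every admissible EoS there is a solution on $[0,\infty)$. With $v=r\nu'$, every solution satisfies*
$$Z>\tfrac19,\qquad 0<v<4\qquad(r>0). \tag{4}$$

*Proof.* Let $\nu$ be a solution on some interval $[0,r_1)$, and put $Q=e^\nu q/\sqrt Z$. Equation (1) and $rw'=\mu-3w$ give
$$(\ln Q)'=\frac{w'}{q}\le0,\qquad (e^\nu)'=\frac{rQ}{2\sqrt Z}. \tag{5}$$
Since $Q$ and $w$ are nonincreasing,
$$e^{\nu(r)}-1\ge Q(r)\int_0^r\frac{s\,ds}{2\sqrt{1-w(r)s^2}}=\frac{r^2Q}{2(1+\sqrt Z)} .$$
Hence $r^2q<2\sqrt Z(1+\sqrt Z)$. As $r^2q\ge1-Z$, we get $\sqrt Z>1/3$, and then $v=r^2q/(2Z)<1+Z^{-1/2}<4$.

For existence, let $T_*$ be the map (3) with $Z[f]$ replaced by $\max(Z[f],1/10)$. Put $f_1=T_*0$ and $f_2=T_*f_1$. Consider the locally Lipschitz functions with $f(0)=0$ and $f_2'\le f'\le f_1'$ almost everywhere. They form a nonempty convex set that is compact under locally uniform convergence. By order reversal, $T_*$ maps this set into itself.

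Since $f_2'>0$ for $r>0$, every member $f$ is strictly increasing. So $E$ is continuous at $f(r)$ for all but countably many $r$, and $T_*$ is continuous on the set by dominated convergence. The Schauder–Tychonoff theorem gives a fixed point. It solves Eq. (1) as long as $Z>1/10$, and there $Z>1/9$. By continuity, it solves Eq. (1) for all $r$. ∎

## III. Series solutions for a monotone equation of state

### A. The alternating series

Define
$$\nu_0=0,\qquad \nu_{n+1}=T\nu_n , \tag{6}$$
together with
$$p_n=P(\nu_n),\qquad R_n=\sup\{r:\nu_n(r)<h_c\},\qquad M_n=\frac12\int_0^\infty E(\nu_n)\,r^2dr .$$
Each order costs two quadratures. There are no adjustable parameters and no derivatives of the EoS. Low orders may give infinite values of $R_n$ or $M_n$.

**Theorem 1.** *For every admissible EoS the solution is unique, and*
$$p(r)=p_c+\sum_{n=1}^\infty(-1)^nb_n(r),\qquad b_n=|p_n-p_{n-1}|, \tag{7}$$
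*uniformly on bounded intervals. The terms satisfy $b_1\ge b_2\ge\dots\ge0$, and the partial sums are the $p_n$. For each of $X=p(r)$, $R$ and $M$,*
$$X_1\le X_3\le X_5\le\dots\le X\le\dots\le X_4\le X_2\le X_0 . \tag{8}$$
*If $R<\infty$, then $R_n\to R$ and $M_n\to M$.*

*Proof.* Let $\nu$ be any solution. We have $\nu_0\le\nu$ and $\nu_0\le\nu_2$. Applying $T$ repeatedly gives
$$\nu_0\le\nu_2\le\dots\le\nu\le\dots\le\nu_3\le\nu_1 . \tag{9}$$
Since $E$ and $P$ are nonincreasing, this proves (8) and the signs and ordering of the terms in (7). Convergence follows from Theorem 2 below, whose proof does not assume uniqueness. Every solution is therefore the limit of the same sequence. ∎

The integrands in Eq. (3) are ordered in the same way as the functions in (9). Consequently, the error
$$\varepsilon_n(r)=|\nu_n(r)-\nu(r)|$$
is nondecreasing in $r$, and $\varepsilon_{n+2}\le\varepsilon_n$.

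By (8), the error of any approximation is at most its distance from the next one. The accuracy can thus be certified without knowing the solution.

### B. Rate of convergence

Let
$$\sigma(r)=\ln\frac{q(0)}{q(r)} .$$
For a star of finite radius, $\sigma(R)=\ln\kappa$, where
$$\kappa=\frac{\mu_c+3p_c}{\bar\mu}\ge1,\qquad \bar\mu=\frac{6M}{R^3},$$
and $\bar\mu$ is the mean density.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For every $p_c$, every admissible EoS, every $r>0$ and all $n\ge C(1+\sigma(r))$,*
$$\sup_{s\le r}\left(\varepsilon_n(s)+\frac{|p_n(s)-p(s)|}{q(s)}\right)\le\left[\frac{C(1+\sigma(r))}{n}\right]^n . \tag{10}$$
*If $R<\infty$ and $n\ge C(1+\ln\kappa)$, then*
$$\left|\frac{R_n}{R}-1\right|+\left|\frac{M_n}{M}-1\right|\le\left[\frac{C(1+\ln\kappa)}{n}\right]^n . \tag{11}$$

The proof is given in Appendix A. The bound does not involve the speed of sound, or the number and positions of the phase transitions. In particular, $O(1+\ln\kappa+\ln\eta^{-1})$ terms give relative accuracy $\eta<1$ for every star of finite radius. The constant produced by the proof is large, so in practice the enclosure (8) is the better error estimate.

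The asymptotic rate can be found exactly. Define
$$\Theta(r)=\int_0^r\frac{s(\mu+p)}{2Z}\,ds=\nu(r)-\frac12\ln Z(r). \tag{12}$$
The second form follows from Eq. (1) and $Z'=r(w-\mu)$. At the surface, matching to the Schwarzschild metric gives $N_c^2e^{2\nu(R)}=Z(R)$. Hence $\Theta(R)=\ln(1+z_c)$, where $z_c=N_c^{-1}-1$ is the redshift from the center to infinity.

**Theorem 3.** *For every admissible EoS and every $r>0$,*
$$\lim_{n\to\infty}\big(n!\,\varepsilon_n(r)\big)^{1/n}=\Theta(r).$$
*If $R<\infty$, then*
$$\lim_{n\to\infty}\big(n!\,|R_n-R|\big)^{1/n}=\lim_{n\to\infty}\big(n!\,|M_n-M|\big)^{1/n}=\ln(1+z_c). \tag{13}$$

The proof is given in Appendix B. Two stars with the same central redshift have the same asymptotic rate, however different their equations of state are.

### C. Relation with the power series about the center

For an analytic EoS, the series (7) extends the power series of Ref. [3] to the whole star.

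**Proposition 2.** *Suppose that $E$ and $P$ extend from $[0,\varrho)$ to holomorphic functions on $|y|<\varrho$, with $\frac13\sup|E|+\sup|P|\le H$. Then $\nu$, $\mu$ and $p$ are holomorphic functions of $x=r^2$ on the disk*
$$|x|<H^{-1}\min(1/2,\,2\varrho).$$
*The Taylor series of $\nu_n$ and $p_n$ agree with those of $\nu$ and $p$ through order $r^{2n}$.*

*Proof.* In the variable $x$, Eq. (6) reads
$$\nu_{n+1}(x)=\int_0^x\frac{w_n+P(\nu_n)}{4(1-x'w_n)}\,dx',\qquad w_n(x)=\int_0^1E(\nu_n(x\xi^2))\,\xi^2d\xi .$$
If $\nu_n$ is holomorphic on the disk with $|\nu_n|<\varrho$, then so is $\nu_{n+1}$, and $|\nu_{n+1}|\le H|x|/2$. The sequence is therefore uniformly bounded. It converges for real positive $x$, so it converges on the disk by Vitali's theorem.

The coefficient of $x^j$ in $\nu_{n+1}$ depends only on coefficients of lower order in $\nu_n$. The last claim follows by induction. ∎

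Analyticity in $r^2$ near the center is known [15], and it contains the parity theorem of Ref. [3] for these equations of state. The proposition adds an explicit disk and identifies our partial sums with the Taylor expansion.

### D. A faster series

The rate (13) comes from the pressure term in Eq. (3), which passes through only one integration. This can be avoided by using Tolman's expression for the active gravitational mass [16]. Let
$$F(y)=e^y\,[E(y)+3P(y)] .$$
Equation (5) gives $(r^3Q)'=r^2F(\nu)/\sqrt Z$, and therefore
$$e^{\nu(r)}=1+\int_0^r\frac{ds}{2s^2\sqrt{Z(s)}}\int_0^s\frac{F(\nu(\xi))\,\xi^2}{\sqrt{Z(\xi)}}\,d\xi . \tag{14}$$
By Eq. (2), $dF=e^y(dE-2E\,dy)\le0$ as a measure on $y>0$. So $F$ is nonincreasing in spite of the factor $e^y$, and Eq. (14) also reverses order.

Put $\tilde\nu_0=0$. Define $e^{\tilde\nu_{n+1}}$ as the right side of Eq. (14), with $\nu$ replaced by $\tilde\nu_n$ and $Z$ by $\max(Z[\tilde\nu_n],1/9)$. Define $\tilde p_n$, $\tilde R_n$ and $\tilde M_n$ from $\tilde\nu_n$ as before.

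**Theorem 4.** *For every admissible EoS, these approximations satisfy the inequalities (8) and (9). Suppose also that $\hat\mu$ is Lipschitz on some interval $(p_c-\eta,p_c)$. Then for every $r_1$ there is a constant $C'$, depending on the star and on $r_1$, such that*
$$\sup_{r\le r_1}|\tilde\nu_n-\nu|\le(C'/n)^{2n}\qquad(n\ge1).$$
*If $R<\infty$, a bound of the same form holds for $|\tilde R_n-R|$ and $|\tilde M_n-M|$ for all large $n$.*

The proof is given in Appendix C. The additional hypothesis holds whenever the speed of sound is bounded away from zero near the center. Elsewhere the EoS remains arbitrary.

## IV. Applications to selected equations of state

### A. Explicit bounds on the radius and mass

Assume $h_c<\infty$ and put $\beta=4\mu_c/(\mu_c+3p_c)$. The first iterate is $\nu_1=-\beta^{-1}\ln(1-\mu_cr^2/3)$ for $r^2<3/\mu_c$. Every admissible EoS therefore satisfies
$$R^2\ge R_1^2=\frac3{\mu_c}\left(1-e^{-\beta h_c}\right),$$
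$$M\ge M_1=\frac\beta4\left(\frac3{\mu_c}\right)^{3/2}\int_0^{h_c}E(y)\,e^{-\beta y}\sqrt{1-e^{-\beta y}}\,dy .$$

Upper bounds on the radius follow from the odd orders. Let $n$ be odd with $R_n<\infty$. Outside $R_n$, the function $\nu_{n+1}$ is a Schwarzschild potential of mass $M_n$. Hence
$$1-\frac{2M_n}{R_{n+1}}=\left(1-\frac{2M_n}{R_n}\right)e^{2h_c-2\nu_{n+1}(R_n)} \tag{15}$$
if the right side is less than one, and $R_{n+1}=\infty$ otherwise.

Theorem 1 also gives a criterion for finite extent.

**Corollary 1.** *The star has finite radius if and only if $R_n<\infty$ for some even $n$.*

Criteria such as the one in Ref. [6] are sufficient conditions on the EoS. The tests (15) also use the central pressure, and every finite star passes one of them.

### B. Affine equation of state

For the MIT bag model, $\mu=3p+4\mathcal B$, we have
$$h_c=\tfrac14\ln(1+p_c/\mathcal B),\qquad E(y)=3(p_c+\mathcal B)e^{-4y}+\mathcal B\quad(0\le y<h_c).$$
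These stars have finite radius, because $\mu\ge4\mathcal B$ inside them and $Z>0$.

They show that Theorem 2 is optimal. From $\bar\mu\ge4\mathcal B$ we get $\kappa\le\frac32e^{4h_c}$, so
$$\ln(1+z_c)\ge h_c\ge\tfrac14\ln(2\kappa/3).$$
By Theorem 3, the errors in radius and mass are then at least
$$\left[\frac{(e/4)\ln(2\kappa/3)-o(1)}{n}\right]^n\qquad(\kappa>3/2,\ n\to\infty).$$

It remains to check that $\kappa$ is unbounded in this family. The quantity $-rq'=3w-\mu+(\mu+p)v$ is linear in $\mu\in[0,3w]$. Evaluating it at both endpoints and using $v<4$ gives $-rq'\ge\frac34qv$. Thus $\ln\kappa\ge\frac34h_c$, which diverges as $p_c\to\infty$.

Therefore neither the order $n^{-n}$ nor the factor $\ln\kappa$ in (11) can be improved for this series.

### C. Polytropic and piecewise equations of state

For a relativistic polytrope, $p=\mathcal K\rho^\gamma$ and $\mu=\rho+p/(\gamma-1)$ with $\gamma>1$. The functions $E$ and $P$ follow from
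$$\rho=\left[\frac{(\gamma-1)(e^{h_c-y}-1)}{\gamma\mathcal K}\right]^{1/(\gamma-1)} .$$
Theorems 1–4 apply for every $\gamma>1$ and every $p_c$, whether or not the surface is a branch point.

A piecewise polytrope changes only the function $E$, and a first-order phase transition is a jump of $E$ at some value $y_J$. No matching of expansions is required. By (9), the junction radius is enclosed by the radii at which consecutive $\nu_n$ reach $y_J$.

## V. Conclusion

For any monotone equation of state, the TOV solution is the sum of one alternating series that converges throughout the star. Its partial sums enclose the pressure, the radius and the mass. The number of terms needed grows only logarithmically with the density contrast, and the asymptotic rate is fixed by the central redshift. A second series, based on the Tolman mass, converges at the rate $(C'/n)^{2n}$ when the central speed of sound is nonzero.

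The terms are nested integrals, whereas the estimates of Ref. [3] are algebraic in the central data. Some global information is unavoidable, since for a general admissible EoS the central derivatives do not determine the outer layers. We have not optimized the constants or carried out numerical comparisons.

## Appendix A: Proof of the uniform error bound

Write $w_n=w[\nu_n]$, $q_n=q[\nu_n]$ and $Z_n=Z[\nu_n]$. We use two measures of error,
$$a_n(r)=\left|\frac{q_n(r)}{q(r)}-1\right|,\qquad D_n(r)=\sup_{0<s\le r}\frac{\varepsilon_n(s)}{v(s)} .$$
Define
$$k=-rq'=(3w-\mu)+(\mu+p)v,\qquad S(r)=\sigma(r/2)+\sigma(r)+\sigma(2r).$$
From $0\le\mu\le3w$ and (4), we have $0\le k\le15q$. It follows that
$$rS'=\frac kq\Big(\frac r2\Big)+\frac kq(r)+\frac kq(2r)\le45,\qquad S\le3\sigma+11 .$$
The function $S$ is continuous, $S(0)=0$, and $S-\sigma$ is nondecreasing. Also $S\to\infty$ as $r\to\infty$, because $r^2q=2vZ<8$.

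**Lemma 1.** *There are absolute constants $A_1,A_2\ge1$ such that, for $r/2\le s\le2r$,*
$$v(s)\ge v(r)/A_1,\qquad k(s)\le A_2\,q(r)\,rS'(r).$$
*For all $s\le r$, one has $v(s)/v(r)\le9(s/r)^2e^{S(r)-S(s)}$.*

*Proof.* We have
$$\frac{v(s)}{v(r)}=\frac{s^2}{r^2}\,\frac{q(s)}{q(r)}\,\frac{Z(r)}{Z(s)} .$$
With (4), this gives the last claim. Since $k\le15q$, it also shows that $q$ and $v$ vary by at most absolute factors on $[r/2,2r]$.

The function $s^3(3w-\mu)=3\int_0^s[\mu(\xi)-\mu(s)]\xi^2d\xi$ is nondecreasing. Hence $(3w-\mu)(s)\le64\,k(2r)$. Since $\mu+p$ is nonincreasing, $(\mu+p)v$ at $s$ is at most an absolute multiple of $k(r/2)$. Adding these estimates proves the bound on $k$. ∎

Put $A=45A_1A_2$, $\delta=1/(80A)$ and $B=90A$.

**Lemma 2.**

*(a) If $D_n(r)\le\delta$, then with $d=A_1D_n(r)$,*
$$\nu(se^{-d})\le\nu_n(s)\le\nu(se^{d})\qquad(s\le r), \tag{A1}$$
*and $a_n(r)\le AD_n(r)\min\{1,rS'(r)\}$.*

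*(b) If $a_n\le1/80$ on $(0,r]$, then*
$$\frac{\varepsilon_{n+1}(r)}{v(r)}\le90\int_0^r\frac{s^2}{r^2}\,e^{S(r)-S(s)}a_n(s)\,\frac{ds}{s}.$$

*(c) If $D_n(r)\le\delta$, then*
$$D_{n+1}(r)\le B\int_0^re^{S(r)-S(s)}D_n(s)\,dS(s).$$

*Proof.* (a) Since $d<\ln2$, Lemma 1 gives $|\nu(se^{\pm d})-\nu(s)|\ge d\,v(s)/A_1\ge\varepsilon_n(s)$. This is (A1).

Inserting (A1) into the definition of $q[\,\cdot\,]$ gives $q(re^d)\le q_n(r)\le q(re^{-d})$. Hence $|q_n-q|(r)\le d\sup_{[r/2,2r]}k$. The bound on $a_n$ follows from Lemma 1 and $rS'\le45$.

(b) The differences $w_n-w$ and $p_n-p$ have the same sign. Therefore
$$|Z_n-Z|\le r^2qa_n=2vZa_n\le8Za_n . \tag{A2}$$
Since $\nu_{n+1}'/\nu'=(q_n/q)(Z/Z_n)$,
$$|\nu_{n+1}'-\nu'|\le\frac{9a_n}{1-8a_n}\,\nu'\le10\,a_n\frac vr .$$
Integrate, and use the last claim of Lemma 1.

(c) By (a), $a_n\le1/80$ on $(0,r]$ and $a_n(s)\le AD_n(s)\,sS'(s)$. Insert this in (b). The resulting bound is nondecreasing in $r$, so it also bounds the supremum $D_{n+1}(r)$. ∎

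Lemma 2 applies only where the error is already small. The first step below shows how quickly that region grows.

**Proof of Theorem 2.**

*Step 1.* Put $\alpha=\delta/90$ and $K=1+90AB$. Then $K\alpha\ge1+\alpha$, and comparing derivatives gives
$$(1+\alpha)e^y-1\le\alpha e^{Ky}\qquad(y\ge0). \tag{A3}$$
We claim that
$$a_{2j}(r)\le\alpha\,2^{-j}e^{KS(r)}\qquad\text{for all }r>0. \tag{A4}$$
For $j=0$ this follows from $a_0=e^\sigma-1$ and (A3).

Suppose that $n$ is even and $a_n\le\theta e^{KS}$ everywhere, with $0<\theta\le\alpha$. Choose $r_*$ with $\theta e^{KS(r_*)}=2\alpha$. On $(0,r_*]$, Lemma 2(b) gives
$$D_{n+1}\le45\,\theta e^{KS}\le\delta .$$
On the same interval, Lemma 2(c) then gives
$$D_{n+2}\le\frac{45B}{K-1}\,\theta e^{KS}=\frac{\theta e^{KS}}{2A}\le\delta .$$
By Lemma 2(a), $a_{n+2}\le\frac12\theta e^{KS}$ on $(0,r_*]$. In particular, $a_{n+2}(r_*)\le\alpha$.

For $r>r_*$, put $y=S(r)-S(r_*)$. Since $n+2$ is even and $q_{n+2}$ is nonincreasing,
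$$q(r)\le q_{n+2}(r)\le(1+\alpha)q(r_*)\le(1+\alpha)e^yq(r).$$
By (A3), $a_{n+2}(r)\le\alpha e^{Ky}=\frac12\theta e^{KS(r)}$. This proves (A4).

Now fix $r$ and take $j=\lceil KS(r)/\ln2\rceil$. In the step $n=2j$ we have $r\le r_*$, so $D_{2j+1}(r)$ and $D_{2j+2}(r)$ are at most $\delta$. Since $D_{n+2}\le D_n$, we conclude that
$$D_n(r)\le\delta\quad\text{for all }n\ge n_0=2j+1,\qquad n_0\le3K(1+S(r)).$$

*Step 2.* Iterating Lemma 2(c) from $n_0$ gives, with $S=S(r)$,
$$D_n(r)\le\delta\,e^{S}\,\frac{(BS)^{n-n_0}}{(n-n_0)!}\qquad(n\ge n_0). \tag{A5}$$
Put $x=n/(1+S)$. If $x$ exceeds a suitable absolute constant, then
$$n-n_0\ge n/2,\qquad e^S\le2^n,\qquad x^{n_0}\le(x^{3K/x})^n\le2^n .$$
Using $i!\ge(i/e)^i$, we obtain
$$D_n(r)\le\delta\,e^S\left(\frac{2eB}{x}\right)^{n-n_0}\le\delta\left(\frac{8eB}{x}\right)^n .$$
Now $1+S\le12(1+\sigma)$, $\varepsilon_n\le4D_n$ and $|p_n-p|\le AqD_n$. This proves (10).

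*Step 3.* Let $R<\infty$, and apply the above at $r=2R$, where $\sigma=\ln\kappa+3\ln2$. Then (A1) holds on $[0,2R]$ with $d=A_1D_n(2R)$. It gives
$$e^{-d}R\le R_n\le e^dR,\qquad e^{-3d}M\le M_n\le e^{3d}M .$$
This proves (11). ∎

## Appendix B: Proof of the exact rate

The next lemma replaces a Lipschitz condition on the EoS.

**Lemma 3.** *Suppose that $f-\nu$ has one sign and $|f-\nu|\le\varepsilon$ on $[s_1,s_2]$. Then*
$$\int_{s_1}^{s_2}|E(f)-E(\nu)|\,\nu'\,ds\le\varepsilon\,\big[E(\nu(s_1)-\varepsilon)-E(\nu(s_2)+\varepsilon)\big]\le\varepsilon\mu_c .$$

*Proof.* By monotonicity we may replace $f$ by $\nu\pm\varepsilon$. Substitute $y=\nu(s)$. The two integrals of $E$ cancel except on two end intervals of length $\varepsilon$, where we use monotonicity again. ∎

We also use that $s^2/\nu'(s)=2sZ/q$ is bounded on bounded intervals.

**Proof of Theorem 3.** Fix $0<r_0<r_1$ and $0<\eta<1$. By Appendix A, and (A2) in particular, there is an $n_1$ such that
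$$\varepsilon_n\le\eta,\qquad Z_n\ge Z/(1+\eta)\qquad\text{on }[0,r_1]\text{ for }n\ge n_1 .$$
Below, $C$ may depend on the star, $r_0$ and $r_1$, but on nothing else.

*Lower bound.* The changes in $w$, $p$ and $1/Z$ all have the same sign, so
$$\varepsilon_{n+1}'\ge\frac{r\,|p_n-p|}{2Z}.$$
Since $P$ is strictly decreasing on $[0,h_c)$, induction shows that $\varepsilon_n(r)>0$ for all $n$ and $r>0$.

For $n\ge n_1$, Eq. (2) gives $|p_n-p|\ge(E+P)(\nu+\eta)\,\varepsilon_n$, where $E+P$ is evaluated at $\nu+\eta$. Iterating,
$$\varepsilon_{n_1+i}(r_1)\ge\frac{\varepsilon_{n_1}(r_0)}{i!}\left[\int_{r_0}^{r_1}\frac{s\,(E+P)(\nu+\eta)}{2Z}\,ds\right]^i .$$
The function $E$ is continuous at $\nu(s)$ for all but countably many $s$. Letting $i\to\infty$, then $\eta\to0$, then $r_0\to0$, we obtain
$$\liminf_{n\to\infty}\,(n!\,\varepsilon_n(r_1))^{1/n}\ge\Theta(r_1).$$

*Upper bound.* Take $0<\lambda<r_0$ and $r\in[r_0,r_1]$. Apply Lemma 3 separately on $[0,r-\lambda]$ and $[r-\lambda,r]$. For $n\ge n_1$, this gives
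$$|w_n-w|(r)\le C\big[\varepsilon_n(r-\lambda)+\omega(r)\,\varepsilon_n(r)\big],$$
where $\omega(r)=E(\nu(r-\lambda)-\eta)-E(\nu(r)+\eta)$. Also $|p_n-p|\le(E+P)(\nu-\eta)\,\varepsilon_n$. Equation (3) now gives
$$\varepsilon_{n+1}'(r)\le\psi(r)\,\varepsilon_n(r)+C\varepsilon_n(r-\lambda),\qquad \psi=(1+\eta)\frac{r\,(E+P)(\nu-\eta)}{2Z}+C\omega . \tag{B1}$$

We use an exponentially weighted norm. For $\tau\ge1$, put
$$\Psi(r)=\int_{r_0}^r(\psi+\eta)\,ds,\qquad L_n=\sup_{[r_0,r_1]}\varepsilon_ne^{-\tau\Psi}.$$
Since $\Psi'\ge\eta$,
$$\varepsilon_n(r-\lambda)\le\varepsilon_n(r_0)+L_ne^{\tau\Psi(r)-\tau\eta\lambda}.$$
If $\tau$ is so large that $Ce^{-\tau\eta\lambda}\le\eta$, integrating (B1) yields
$$L_{n+1}\le\frac{L_n}{\tau}+c_n,\qquad c_n=\varepsilon_{n+1}(r_0)+Cr_1\varepsilon_n(r_0).$$

By (A5) at $r_0$, we have $c_n\le C_1\chi^n/n!$ for $n\ge n_1$, where $\chi=2BS(r_0)$. Neither $C_1$ nor $n_1$ depends on $\tau$. Summing the recursion gives $\tau^nL_n\le\tau^{n_1}+\tau C_1e^{\tau\chi}$, and so
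$$\varepsilon_n(r_1)\le(1+C_1)\,\tau^{n_1+1-n}\,e^{\tau(\Psi(r_1)+\chi)} .$$
Choosing $\tau=n/(\Psi(r_1)+\chi)$, we find
$$\limsup_{n\to\infty}\,(n!\,\varepsilon_n(r_1))^{1/n}\le\Psi(r_1)+\chi .$$
As $\lambda,\eta\to0$, dominated convergence gives $\Psi(r_1)\to\Theta(r_1)-\Theta(r_0)$. As $r_0\to0$, $\chi\to0$. This proves the first claim.

*Radius and mass.* Let $R<\infty$, fix $0<r<R$, and take $n$ large. Then $\nu_n(R_n)=h_c=\nu(R)$, so $|\nu(R_n)-\nu(R)|=\varepsilon_n(R_n)$. Near $R$, the derivative $\nu'$ lies between positive constants. Hence, for constants $c,C>0$ independent of $n$,
$$c\,\varepsilon_n(r)\le|R_n-R|\le C\varepsilon_n(2R).$$

Lemma 3 gives $|M_n-M|\le C\varepsilon_n(2R)$. For the opposite bound, put $\varepsilon=\varepsilon_n(r)$. The difference $E(\nu_n)-E(\nu)$ has one sign, and $\varepsilon_n\ge\varepsilon$ beyond $r$. Since $\nu(2R)-\varepsilon>h_c$ for large $n$,
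$$|M_n-M|\ge c\int_{\nu(r)}^{\nu(2R)}|E(y\pm\varepsilon)-E(y)|\,dy\ge c\,\varepsilon\,E(\nu(r)+\varepsilon).$$
The last factor is bounded away from zero for large $n$.

Finally, $\Theta(2R)=\Theta(R)$, and $\Theta(r)\to\Theta(R)$ as $r\to R$. This proves (13). ∎

## Appendix C: Proof of the rate of the faster series

The map defining $\tilde\nu_{n+1}$ reverses order and, by (4), fixes $\nu$. So (8) and (9) follow as in Theorem 1. The derivatives of $e^{\tilde\nu_n}$ are ordered in the same way. Therefore
$$\tilde\varepsilon_n=|e^{\tilde\nu_n}-e^\nu|$$
is nondecreasing in $r$, and it bounds $|\tilde\nu_n-\nu|$.

Work on $[0,r_1]$, where all iterates are at most $\tilde\nu_1(r_1)$. Constants may depend on the star and on $r_1$. Put $G_n=|E(\tilde\nu_n)-E(\nu)|$. Then
$$|F(\tilde\nu_n)-F(\nu)|\le C(G_n+\tilde\varepsilon_n),\qquad |Z[\tilde\nu_n]-Z|(r)\le r\int_0^rG_n\,ds .$$
Equation (14) therefore gives
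$$\tilde\varepsilon_{n+1}'(r)\le C\int_0^r(G_n+\tilde\varepsilon_n)\,ds . \tag{C1}$$

By hypothesis, $E$ is Lipschitz on some interval $[0,y_0]$. Choose $0<r_0<r_1$ with $\tilde\nu_1(r_0)\le y_0$. On $[0,r_0]$ we have $G_n\le C\tilde\varepsilon_n$. On $[r_0,r_1]$, $\nu'$ is bounded below, so Lemma 3 gives $\int_{r_0}^rG_n\,ds\le C\tilde\varepsilon_n(r)$. Thus $\tilde\varepsilon_{n+1}'\le C\tilde\varepsilon_n$, and
$$\tilde\varepsilon_n(r_1)\le C^{n+1}/n! . \tag{C2}$$

To improve this, fix $\tau\ge1$ and consider $n$ with $\tilde\varepsilon_n(r_1)\le1/\tau$. Let $\ell=1+2\max_{[0,r_1]}\nu'$, and define
$$\omega(s)=E(\nu(s)-\ell/\tau)-E(\nu(s)+\ell/\tau)\quad(s>r_0),\qquad \omega(s)=0\quad(s\le r_0).$$
Lemma 3 gives $\int_0^{r_1}\omega\,ds\le C/\tau$.

For $r>r_0$, cut $[r_0,r]$ at the points $s_j=r-j/\tau$. By Lemma 3, the piece with right endpoint $s_j$ contributes at most $C\tilde\varepsilon_n(s)\omega(s)$ to $\int G_n$. This holds for every $s\in[s_j,s_{j-1}]$ when $j\ge1$, and for $s=r$ when $j=0$. Averaging over $s$ and summing over $j$,
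$$\int_{r_0}^rG_n\,ds\le C\,\tilde\varepsilon_n(r)\,\omega(r)+C\tau\int_0^r\tilde\varepsilon_n\,\omega\,ds . \tag{C3}$$

Put
$$\Psi(r)=\int_0^r(\tau+\tau^2\omega)\,ds,\qquad L_n=\sup_{[0,r_1]}\tilde\varepsilon_ne^{-\Psi}.$$
Then $\Psi(r_1)\le C\tau$. Equations (C1) and (C3) give
$$\tilde\varepsilon_{n+1}'\le CL_n\left[\omega e^\Psi+\frac1\tau\int_0^r\Psi'e^\Psi ds\right]\le\frac{CL_n}{\tau^2}\,\Psi'e^\Psi .$$
Hence $L_{n+1}\le CL_n/\tau^2$.

For a large integer $N$, take $\tau=N$. By (C2), the condition $\tilde\varepsilon_n(r_1)\le1/N$ holds for all $n\ge n_1$, with $n_1=O(\ln N)$. Therefore
$$\tilde\varepsilon_N(r_1)\le e^{CN}\left(\frac{C}{N^2}\right)^{N-n_1}\le\left(\frac{C'}{N}\right)^{2N},$$
because $N^{2n_1}=e^{O(\ln^2N)}$. Enlarging $C'$ covers the remaining values of $N$.

If $R<\infty$, take $r_1=2R$. As in Appendix B, the errors in radius and mass are at most $C\tilde\varepsilon_N(2R)$ for large $N$. This proves Theorem 4. ∎
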